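# A proof of Ferapontov's conjecture, and the Hamiltonian Lauricella systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ferapontov's conjecture that every semi-Hamiltonian system of hydrodynamic type is Hamiltonian with respect to a weakly nonlocal Poisson bracket. The proof is in the smooth category, is global on coordinate boxes, and gives a closed formula for the bracket. Every such system turns out to be bi-Hamiltonian, and infinite nonlocal tails cannot be avoided. We also show that the conjecture does not extend to integrable systems with Jordan blocks. A Lauricella system of Lorenzoni and Perletti is Hamiltonian if and only if every block of size at least 3 has weight $0$, $\tfrac12$ or $1$.

## 1. Introduction

### 1.1 Definitions

All data are real and smooth, and $U\subset\mathbb R^n$ is a box, that is, a product of open intervals. For a pseudo-Riemannian metric $g$ with Levi-Civita connection $\nabla$ and curvature $R$, put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. An operator field $w$ is *Codazzi* if it is self-adjoint and $(\nabla_Xw)Y=(\nabla_Yw)X$.

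A *Ferapontov structure* consists of a metric $g$, finitely or countably many operator fields $w_\nu$, and signs $\varepsilon_\nu=\pm1$, such that:

- **(F1)** the $w_\nu$ are Codazzi and commute pairwise;
- **(F2)** $R(X,Y)=\sum_\nu\varepsilon_\nu\,w_\nu X\wedge w_\nu Y$;
- **(F3)** $u\mapsto(w_\nu(u))_\nu$ is a smooth map into $\ell^2$.

Its operator is
$$P=\nabla_x\circ g^{-1}+\sum_\nu\varepsilon_\nu\,(w_\nu u_x)\,\partial_x^{-1}\,(w_\nu u_x)^T,\qquad \partial_x^{-1}=\tfrac12\Big(\int_{-\infty}^x-\int_x^\infty\Big).$$
The sum is called the *tail*. With no tail, $P$ is a Dubrovin–Novikov operator. Condition (F3) makes the series converge locally uniformly with all derivatives.

A system $u_t=V(u)u_x$ is *Hamiltonian* if $Vu_x=P\,dh$ for some Ferapontov structure and some function $h(u)$. Precisely, we require a smooth map $f:U\to\ell^2$ with
$$df_\nu=dh\circ w_\nu,\qquad V=\nabla\operatorname{grad}h+\sum_\nu\varepsilon_\nu f_\nu w_\nu. \tag{1}$$

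For a diagonal system $u^i_t=v^i(u)u^i_x$ with pairwise distinct $v^i$, put $a_{ij}=\partial_jv^i/(v^j-v^i)$. The system is *semi-Hamiltonian* if $\partial_ka_{ij}=\partial_ja_{ik}$ for distinct $i,j,k$. By an identity of Tsarev ([T]; see [LP, §2]), this is equivalent to
$$\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}. \tag{2}$$
Its *symmetries* $w=(w^1,\dots,w^n)$ and its *Tsarev metrics* $g=\sum_i(du^i)^2/G^i$ are the solutions of
$$\partial_jw^i=a_{ij}(w^j-w^i),\qquad \partial_jG^i=-2a_{ij}G^i\qquad(i\ne j). \tag{3}$$
Fix nowhere vanishing functions $\theta_k$ with $\partial_j\theta_k=-a_{kj}\theta_k$ for $j\ne k$. The Tsarev metrics are then given by $G^k=\varphi_k(u^k)\theta_k^2$, with arbitrary nowhere vanishing $\varphi_k$.

### 1.2 Previous results

Tsarev [T] showed that semi-Hamiltonian systems are integrable by the generalised hodograph method. Every Hamiltonian diagonal system with distinct velocities is semi-Hamiltonian [T, F1]. Ferapontov [F1, F2] conjectured the converse, with infinite tails allowed.

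Bogdanov and Ferapontov [BF] gave a construction based on formal Baker–Akhiezer functions. Explicit brackets are known for special families, such as the reductions of the Benney chain (see [GLR]). In their 2020 survey [MN], Maltsev and Novikov describe [BF] as confirming the conjecture for a fairly wide class, and state that a rigorous general proof has not been obtained.

Lorenzoni and Perletti [LP] constructed bi-flat F-manifolds for a family of integrable systems of arbitrary Jordan type, which we call Lauricella systems. The hodograph method has since been extended to Jordan blocks [LPG1, AL]. On the Hamiltonian side:

- Vergallo and Ferapontov [VF] proved that linear degeneracy is necessary for a local bracket.
- Lorenzoni, Perletti and van Gemst [LPG2] solved the equations for the metric for a class of Jordan block systems.
- Lorenzoni and Wang [LW] attached generalised Hamiltonian structures to bi-flat F-manifolds. These need not be Poisson brackets.

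### 1.3 New results

**Theorem A.** *Consider a semi-Hamiltonian system on a box $U$.*

*(a) Every Tsarev metric belongs to a Ferapontov structure on all of $U$ for which the system and all its symmetries are Hamiltonian. Thus Ferapontov's conjecture holds.*

*(b) The operators $P_\varphi$ in (a) can be chosen to depend linearly on $\varphi=(\varphi_1,\dots,\varphi_n)$, and all their linear combinations are Poisson. In particular, the system is bi-Hamiltonian.*

*(c) Every Tsarev metric has an expansion $G^i\delta^{ij}=\sum_\nu\varepsilon_\nu w^i_\nu w^j_\nu$ in symmetries satisfying (F3).*

Expansions as in (c) are the data that define the purely nonlocal brackets of [GLR].

**Corollary.** *Let $g$ be a diagonal metric on a box such that each $R(\partial_i,\partial_j)$ is a multiple of $\partial_i\wedge\partial_j$. Then $g$ is induced by an immersion with flat normal bundle into a Hilbert space carrying a possibly indefinite inner product. The coordinate lines are lines of curvature.*

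The infinite tail in the conjecture is necessary.

**Theorem B.** *A $C^\infty$-generic diagonal system with $n=2$ is not Hamiltonian with a finite tail on any open set.*

To define the Lauricella systems, let $\mathcal A=\bigoplus_\alpha\mathcal A_\alpha$ with $\mathcal A_\alpha=\mathbb R[z]/(z^{m_\alpha})$. Write $u\in\mathcal A$ as $(u_\alpha(z))_\alpha$ and put $q_\alpha=u_\alpha(0)$. For real weights $\kappa_\alpha$ (called $\epsilon_\alpha$ in [LP]), the system is
$$u_t=(u-a_0)\,u_x,\qquad a_0=\sum_\alpha m_\alpha\kappa_\alpha q_\alpha, \tag{4}$$
with the product taken in $\mathcal A$. A point is *regular* if the $q_\alpha$ are distinct and $u_\alpha'(0)\neq0$ whenever $m_\alpha\ge2$.

**Theorem C.** *System (4) is Hamiltonian in a neighbourhood of a regular point if and only if*
$$\kappa_\alpha\in\{0,\tfrac12,1\}\quad\text{for every block with }m_\alpha\ge3 .$$

By [LP], system (4) has an associated bi-flat structure for all weights. So for Jordan blocks, even bi-flatness does not imply the Hamiltonian property.

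## 2. Infinite tails

For finite tails the next lemma is known [F1, MN]. We give a proof that covers infinite tails. All termwise operations are justified by (F3) and the Cauchy–Schwarz inequality.

**Lemma 1.** *Fix a Ferapontov structure and a point $o\in U$.*

*(a) $P$ is a Poisson operator on maps $u:\mathbb R\to U$ that equal $o$ outside a compact set.*

*(b) Equations (1) are solvable if and only if $V$ is Codazzi and commutes with every $w_\nu$. One can then take $f(o)=0$, so that $Vu_x=P\,dh$ holds literally on these maps.*

*(c) In that case let $\partial_t-\mathcal L$ be the linearisation of $u_t=Vu_x$ along a local solution. Then $P_t=\mathcal LP+P\mathcal L^*$ as formal pseudodifferential operators.*

*Proof.* (a) Skew-symmetry is clear. As usual, it suffices to check the Jacobi identity on linear functionals $\int\xi_a(x)\cdot u\,dx$, $a=1,2,3$, with $\xi_a$ compactly supported. Put
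$$Y_a=g^{-1}\xi_a,\quad f_{a\nu}=\partial_x^{-1}g(Y_a,w_\nu u_x),\quad F_a=\sum_\nu\varepsilon_\nu f_{a\nu}w_\nu,\quad X_a=P\xi_a=\nabla_xY_a+F_au_x .$$
We must show that the derivative of $\int\xi_1(P\xi_2)$ along $X_3$ has zero cyclic sum.

We may keep $\xi_1,\xi_2$ parallel rather than constant during the variation. The difference is $\int\xi_2(\Gamma(X_3,X_1))-\xi_1(\Gamma(X_3,X_2))$, whose cyclic sum vanishes because the Christoffel symbols $\Gamma$ are symmetric.

By the Codazzi equation, the covariant variation of $w_\nu u_x$ is $\nabla_x(w_\nu X_3)$. The derivative is therefore
$$\int g(Y_1,R(X_3,u_x)Y_2)+\sum_\nu\varepsilon_\nu\int \Big(f_{2\nu}\,g(Y_1,\nabla_x(w_\nu X_3))-f_{1\nu}\,g(Y_2,\nabla_x(w_\nu X_3))\Big).$$
Integrate by parts. The terms containing $\partial_xf_{a\nu}$ cancel the curvature term by (F2). Since $F_1,F_2$ are self-adjoint and commute, what remains is
$$\int g(\nabla_xY_2,F_1X_3)-g(\nabla_xY_1,F_2X_3)=\int g(X_2,F_1X_3)-g(X_3,F_2X_1).$$
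Its cyclic sum is zero.

(b) On $TU\oplus\ell^2$ define the connection
$$\widehat\nabla_X(Y,f)=\Big(\nabla_XY+\sum_\nu\varepsilon_\nu f_\nu w_\nu X,\ \big(Xf_\nu-g(w_\nu X,Y)\big)_\nu\Big).$$
It preserves the form $g(Y,Y)+\sum\varepsilon_\nu f_\nu^2$. It is flat by (F1) and (F2), so it has a parallel trivialisation on $U$.

For self-adjoint $V$, the 1-form $X\mapsto(VX,0)$ is $\widehat\nabla$-closed exactly when $V$ is Codazzi and commutes with all $w_\nu$. Equations (1) imply that $V$ is self-adjoint, and say that this form equals $\widehat\nabla(\operatorname{grad}h,f)$. This proves necessity.

Conversely, if the form is closed, it has a primitive $(Y,f)$ vanishing at $o$. Then $\nabla Y=V-\sum\varepsilon_\nu f_\nu w_\nu$ is self-adjoint, so $Y$ is a gradient.

(c) Identify vectors and covectors using $g$. The Codazzi equation gives $\partial_t-\mathcal L=\nabla_t-\nabla_x\circ V$ and $\partial_t+\mathcal L^*=\nabla_t-V\nabla_x$. Consider
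$$(\nabla_t-\nabla_x\circ V)P-P(\nabla_t-V\nabla_x).$$
The local part of $P$ contributes $[\nabla_t,\nabla_x]=R(Vu_x,u_x)$. The field $\eta=w_\nu u_x$ satisfies $\nabla_t\eta=\nabla_x(V\eta)$. Hence the $\nu$-th term of the tail contributes $-\varepsilon_\nu V\eta\wedge\eta$. The total is zero by (F2). ∎

## 3. Proof of Ferapontov's conjecture

For a Tsarev metric, a diagonal operator field is Codazzi exactly when it is a symmetry. Lamé's formulas for the curvature of a diagonal metric, together with (2), give
$$R(\partial_i,\partial_j)=-\sum_{k=1}^n c_k^{ij}\;\partial_i\wedge\partial_j, \tag{5}$$
where, for $i\neq j$,
$$c_k^{ij}=G^ka_{ik}a_{jk}\quad(k\ne i,j),\qquad c_k^{kj}=c_k^{jk}=G^k(\partial_ka_{jk}+a_{jk}^2)+\tfrac12a_{jk}\partial_kG^k\quad(j\ne k). \tag{6}$$
So we must write $-\sum_kc_k^{ij}$ as $\sum_\nu\varepsilon_\nu w_\nu^iw_\nu^j$ with symmetries $w_\nu$. We will construct the two-point function $\sum_\nu\varepsilon_\nu w_\nu(u)\otimes w_\nu(\tilde u)$ directly, and then diagonalise it.

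Let $\mathcal S\subset C^\infty(U,\mathbb R^n)$ be a closed subspace. Call a smooth map $\Psi:U\times U\to\mathbb R^n\otimes\mathbb R^n$ an *$\mathcal S$-kernel* if $\Psi^{ij}(u,\tilde u)=\Psi^{ji}(\tilde u,u)$ and each column $u\mapsto(\Psi^{ij}(u,\tilde u))_i$ belongs to $\mathcal S$.

### 3.1 Diagonalising a kernel

**Lemma 2.** *Every $\mathcal S$-kernel equals $\sum_\nu\varepsilon_\nu w_\nu(u)\otimes w_\nu(\tilde u)$ for some $w_\nu\in\mathcal S$ satisfying (F3).*

*Proof.* Exhaust $U$ by increasing compact boxes $K_r$. Put
$$M_r=1+\sum_{|\gamma|,|\gamma'|\le r}\|\partial_u^\gamma\partial_{\tilde u}^{\gamma'}\Psi\|^2_{L^2(K_r\times K_r)},\qquad \|w\|^2=\sum_{r\geq0}\frac{\|w\|^2_{H^r(K_r)}}{2^rM_r}.$$
Let $\mathcal H=\{w\in\mathcal S:\|w\|<\infty\}$. By Sobolev's inequality, $\mathcal H$ is a separable Hilbert space whose unit ball is bounded in $C^r(K)$ for every $r$ and every compact $K$. By Taylor's formula, evaluation at $u$ is then a smooth function of $u$ with values in $(\mathcal H^*)^n$.

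We have $M_{\max(r,r')}\le M_rM_{r'}$. Sobolev's inequality in $u$ therefore shows that the rows of each $\partial_u^\gamma\Psi(u,\cdot)$ lie in $\mathcal H$, with locally bounded norms. Hence $(Tw)(u)=\langle\Psi(u,\cdot),w\rangle$ defines an element $Tw\in\mathcal S$.

Embed $\mathcal H$ isometrically in a weighted $L^2$ space by $w\mapsto(\partial^\gamma w|_{K_r})_{|\gamma|\le r}$. There $T$ is given by the symmetric kernel $\partial_u^\gamma\partial_{\tilde u}^{\gamma'}\Psi$, whose squared $L^2$ norm is at most $\sum_{r,r'}2^{-r-r'}$. So $T$ is a self-adjoint Hilbert–Schmidt operator on $\mathcal H$.

Take an orthonormal eigenbasis, $Ty_\nu=\mu_\nu y_\nu$. Expanding the rows of $\Psi$ gives $\Psi(u,\tilde u)=\sum\mu_\nu y_\nu(u)\otimes y_\nu(\tilde u)$. For $\mu_\nu\neq0$ put $w_\nu=|\mu_\nu|^{1/2}y_\nu$ and $\varepsilon_\nu=\operatorname{sign}\mu_\nu$. The $\mu_\nu$ are bounded, and $(y_\nu(u))_\nu$ are the coordinates of evaluation at $u$. This gives (F3). ∎

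### 3.2 Riemann functions

For the rest of §3, $\mathcal S$ is the space of symmetries. A *$k$-th Riemann function* is a smooth family of symmetries $A_k(u,\sigma)$, with $\sigma$ in an interval containing all values of $u^k$, such that
$$A_k^j(u,u^k)=a_{jk}(u)\,\theta_k(u)\qquad(j\ne k). \tag{7}$$

Put $\psi_j=w^j/\theta_j$ and $\beta_{ij}=a_{ji}\theta_i/\theta_j$. The symmetry equations and (2) become
$$\partial_i\psi_j=\beta_{ij}\psi_i\quad(i\ne j),\qquad \partial_l\beta_{ij}=\beta_{il}\beta_{lj}\quad(i,j,l\text{ distinct}). \tag{8}$$
We need a global form of a classical theorem of Darboux [D].

**Lemma 3.** *Let $p\in U$, and prescribe $\psi_j=d_j(u^j,p)$ on the $j$-th coordinate line through $p$, with $d_j$ smooth. Then (8) has a unique solution $\psi$ on $U$, and it is smooth in $(u,p)$. Consequently, Riemann functions exist.*

*Proof.* Let $u,p$ range over a compact box. Let $\gamma_j$ be the segment to $u$ from the point of the $j$-th line with coordinate $u^j$. Put $L_j=\sum_{i\ne j}|u^i-p^i|$. Every solution satisfies
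$$\psi_j=d_j+\int_{\gamma_j}\omega_j,\qquad\omega_j=\sum_{i\ne j}\beta_{ij}\psi_i\,du^i. \tag{9}$$
On $C^r$ functions of $(u,p)$ use the norm
$$\max_{|\gamma|\le r}\ \sup\ \lambda^{-|\gamma|}e^{-\lambda|u-p|_1}|\partial^\gamma\psi|.$$
Differentiate the integral in (9) $l$ times. Terms with $l$ derivatives on $\psi$ carry a factor $O(L_j)$, and $\int_0^1L_je^{-\lambda(1-t)L_j}dt\le1/\lambda$. All other terms have fewer derivatives on $\psi$. So the integral operator has norm $O(1/\lambda)$. Thus (9) has a unique continuous solution, and it is $C^r$ for every $r$. The solutions on different compact boxes agree.

Put $E_{ij}=\partial_i\psi_j-\beta_{ij}\psi_i$. On a hyperplane $u^j=\text{const}$, the second equation in (8) gives $d\omega_j=\sum\beta_{ij}E_{li}\,du^l\wedge du^i$. Poincaré's homotopy formula expresses $d\psi_j-\omega_j=\sum_iE_{ij}du^i$ as an integral of this form along $\gamma_j$. Hence $\|E\|\le C\lambda^{-1}\|E\|$ in the norm with $r=0$, and $E=0$.

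For the last claim, let $p$ run along a line in the $k$-th direction, with $p^k=\sigma$. Prescribe $d_k=0$ and $d_j=\beta_{kj}$ for $j\ne k$. On the hyperplane $u^k=\sigma$, both $(\psi_j)_{j\ne k}$ and $(\beta_{kj})_{j\ne k}$ solve the $(n-1)$-dimensional problem with the same data. They therefore coincide, and $A_k^j=\theta_j\psi_j$ satisfies (7). ∎

### 3.3 The main formula

Fix $k$ and write $A=A_k$, $\varphi=\varphi_k$. Let $e_k$ be the $k$-th basis vector. A dot denotes $\partial_\sigma$, and
$$J=\varphi(\sigma)\partial_\sigma+\tfrac12\dot\varphi(\sigma).$$
With $s=u^k$ and $\tilde s=\tilde u^k$, define
$$\begin{aligned}\Phi_k(u,\tilde u)={}&\theta_k(u)e_k\otimes JA(\tilde u,s)+\int_{\tilde s}^{s}A(u,\sigma)\otimes JA(\tilde u,\sigma)\,d\sigma\\&+JA(u,\tilde s)\otimes\theta_k(\tilde u)e_k+\varphi(\tilde s)\,A(u,\tilde s)\otimes A(\tilde u,\tilde s).\end{aligned}\tag{10}$$

**Proposition 4.** *For any Riemann function, on any open set, $\Phi_k$ is an $\mathcal S$-kernel and $\Phi_k^{ij}(u,u)=c_k^{ij}(u)$ for all $i\ne j$.*

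*Proof. Columns.* For any function $\phi(\sigma)$ and constant $\sigma_0$, the field
$$\phi(u^k)\,\theta_ke_k+\int_{\sigma_0}^{u^k}A(u,\sigma)\phi(\sigma)\,d\sigma \tag{11}$$
is a symmetry. To see this, substitute it into $\partial_jw^i-a_{ij}(w^j-w^i)$. The terms under the integral vanish. If $i=k$, there remains $\phi\,(\partial_j\theta_k+a_{kj}\theta_k)=0$. If $j=k$, there remains $\phi\,(A^i(u,u^k)-a_{ik}\theta_k)=0$. Otherwise nothing remains.

For fixed $\tilde u$, the columns of the first line of (10) have the form (11). Those of the second line are constant combinations of the symmetries $A(\cdot,\tilde s)$ and $\dot A(\cdot,\tilde s)$.

*Symmetry.* Exchanging the two points and the two tensor factors interchanges the first and third terms of (10). The sum of the other two terms is unchanged, as one sees by integrating
$$A(u,\sigma)\otimes JA(\tilde u,\sigma)+JA(u,\sigma)\otimes A(\tilde u,\sigma)=\partial_\sigma\big(\varphi\,A(u,\sigma)\otimes A(\tilde u,\sigma)\big)$$
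from $\tilde s$ to $s$.

*Diagonal values.* At $\tilde u=u$ the integral vanishes. For $i,j\ne k$ we get $\varphi A^iA^j=G^ka_{ik}a_{jk}$ by (7). For $j\ne k$ we get
$$\Phi_k^{kj}(u,u)=\varphi\,(\theta_k\dot A^j+A^kA^j)+\tfrac12\dot\varphi\,\theta_kA^j,$$
evaluated at $\sigma=u^k$. Differentiating (7) in $u^k$ gives $\dot A^j+a_{jk}(A^k-A^j)=\partial_k(a_{jk}\theta_k)$. Therefore
$$\Phi_k^{kj}(u,u)=\varphi\,\theta_k\,\partial_k(a_{jk}\theta_k)+\varphi\,\theta_k^2a_{jk}^2+\tfrac12\dot\varphi\,\theta_k^2a_{jk}=c_k^{kj}.\qquad∎$$

### 3.4 Proof of Theorem A and the Corollary

(a) Apply Lemma 2 to $\Psi=-\sum_k\Phi_k$, and regard the $w_\nu$ as diagonal operators. They satisfy (F1) and (F3). Condition (F2) follows from (5) and Proposition 4. Lemma 1(b) applies to every symmetry, including $v$ itself. The tail of $P$ has the explicit integral kernel
$$\tfrac12\operatorname{sign}(x-y)\;u^i_x(x)\,\Psi^{ij}(u(x),u(y))\,u^j_y(y).$$

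(b) Use the same $A_k$ for all $\varphi$. Then (10) is linear in $\varphi$. The nonzero coefficients of $\nabla_x\circ g^{-1}$ are of the forms $G^i$, $\frac12\partial_iG^i$, $\pm a_{ij}G^i$ and $\pm a_{ij}G^j$, which are also linear in $\varphi$. So $P_\varphi$ is defined for all $\varphi$, including those with zeros.

Given any $\varphi$, choose $\varphi^0$ with $\varphi^0_k>|\varphi_k|$. The Jacobi identity for $P_{\varphi+t\varphi^0}$ is quadratic in $t$, and holds for $t\ge1$ by Lemma 1(a). Hence it holds for $t=0$.

(c) Rescale $\theta_k$ so that $G^k=\pm\theta_k^2$. By (11), $B(u,\sigma)=\theta_ke_k+\int_\sigma^{u^k}A_k(u,\tau)\,d\tau$ is a family of symmetries. Put
$$\Xi_k(u,\tilde u)=\theta_k(u)e_k\otimes B(\tilde u,s)+\int_{\tilde s}^sA_k(u,\sigma)\otimes B(\tilde u,\sigma)\,d\sigma .$$
Its columns have the form (11). It is symmetric by integration by parts, since $\dot B=-A_k$ and $B(u,s)=\theta_ke_k$. Also $\Xi_k(u,u)=\theta_k^2\,e_k\otimes e_k$. Now apply Lemma 2 to $\sum_k\pm\Xi_k$. ∎

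For the Corollary, put $a_{ij}=\partial_j\log\sqrt{|g_{ii}|}$. The curvature hypothesis is Lamé's equation (2), which is all that the construction of the structure in (a) used. The form $X\mapsto(X,0)$ is $\widehat\nabla$-closed. Its primitive, read in a parallel trivialisation, is an isometric immersion into $\mathbb R^n\oplus\ell^2$. The basis sections of the summand $\ell^2$ form a parallel normal frame, with diagonal shape operators $-w_\nu$. ∎

### 3.5 Proof of Theorem B

Suppose the system is Hamiltonian near a point with a tail of length $N$. By Lemma 1(b), $g$ and the $w_\nu$ are diagonal and satisfy (3). By (5), condition (F2) can be solved for $\partial_1a_{21}$.

Use this equation and (3) inductively on the order of Taylor coefficients. The $r$-jet of $a_{21}$ is then a rational function of the $r$-jet of $a_{12}$ and the $r$-jets of $2N+3$ functions of one variable. These functions are $G^i,w^i_\nu$ on the $i$-th axis through the point, and $a_{21}$ on the second axis.

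For $r>4N+4$ we have $(2N+3)(r+1)<(r+1)(r+2)/2$. So the $r$-jet of $(a_{12},a_{21})$ lies in a proper algebraic subset, which we may take to include all choices of signs.

By Lemma 3, every pair $(a_{12},a_{21})$ comes locally from a system with $v^1\neq v^2$. Hence the $(r+1)$-jet of $v$ satisfies a nontrivial polynomial equation. The systems violating this equation at a given point form an open dense set. Intersecting these sets over all $N$ and all rational points gives a residual set. ∎

## 4. Theorem C: necessity

Let $o$ be a regular point. Automorphisms of the algebras $\mathcal A_\alpha$ preserve (4). So in §§4–5 we assume that $o_\alpha=q_\alpha(o)+z$ whenever $m_\alpha\ge2$.

Suppose (4) is Hamiltonian near $o$. Fix a block $\alpha$ of size $m\ge3$ and weight $\kappa$, and put $N=m\kappa$. We apply Lemma 1(c) along one explicit solution.

**Step 1: the solution.** Keep the other blocks constant and take $u_\alpha=q+b(t)z$ with $q=r(t)x+q_0(t)$. Write $a_0=Nq+c$ and $\omega=(1-N)q-c$. Then (4) reduces to
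$$r_t=(1-N)r^2,\qquad (q_0)_t=((1-N)q_0-c)\,r,\qquad b_t=rb .$$
Start from $r=b=1$ and $q_0=q_\alpha(o)$. Split $\mathcal A$ into $\mathcal A_\alpha$ and the other blocks. The linearisation is
$$\mathcal L=\begin{pmatrix}\mathcal L_1&C\\0&\mathcal L_2\end{pmatrix},\qquad \mathcal L_1\xi=(\omega+bz)\,\xi_x+r\,(\xi-N\xi|_{z=0}),$$
where $C$ has order zero.

**Step 2: removing the other blocks.** The leading coefficients of $\mathcal L_1$ and $\mathcal L_2$ have disjoint spectra. So
$$\mathcal L_1S-S\mathcal L_2=S_t+C$$
can be solved, order by order, for a formal pseudodifferential operator $S$ of order at most $-1$. The row $\Sigma=(1\ \ S)$ satisfies $\Sigma(\partial_t-\mathcal L)=(\partial_t-\mathcal L_1)\Sigma$. Hence $Q=\Sigma P\Sigma^*$ satisfies
$$Q_t=\mathcal L_1Q+Q\mathcal L_1^*. \tag{12}$$
The leading coefficient of $Q$ is the $\alpha$-block of $g^{-1}$. It is nondegenerate, because the generalised eigenspaces of the self-adjoint operator $V$ are orthogonal.

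**Step 3: a recursion.** Identify $m\times m$ matrices with $\mathcal A_\alpha\otimes\mathcal A_\alpha=\mathbb R[y,z]/(y^m,z^m)$. Write
$$Q=\sum_{k\ge0}(b/r)^{2-k}Q_k\,\partial_x^{1-k},\qquad \mathcal D=r^{-1}(\partial_t-\omega\partial_x),\qquad (\pi F)(y,z)=F(0,z)+F(y,0).$$
Since $\omega$ is linear in $x$, we have $\partial_x^{l}\circ\omega=\omega\partial_x^l+l(1-N)r\,\partial_x^{l-1}$. Also $\mathcal D(b/r)=Nb/r$. Thus (12) becomes
$$(y-z)Q_{k+1}=(\mathcal D-k+N\pi)Q_k-(b/r)\,y\,\partial_xQ_k\qquad(k\ge-1,\ Q_{-1}=0).$$

Multiplication by $y-z$ is injective in degrees at most $m-2$. By induction, $Q_k$ has no terms of degree below $m-1-k$. Let $T_k$ be its part of degree $m-1-k$, taken to be zero if this degree is negative. Then
$$(y-z)T_{k+1}=(\mathcal D-k+N\pi)T_k\qquad(k=0,1,2). \tag{13}$$
These identities have degree less than $m$. They therefore hold in $\mathbb R[y,z]$, and we may evaluate them at $y=z=1$.

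**Step 4: the obstruction.** The equation $(y-z)Q_0=0$ gives
$$T_0=f\sum_{i+j=m-1}y^iz^j$$
for some function $f(x,t)$. We have $f\ne0$, since otherwise the first row of $Q_0$ would vanish.

Evaluating (13) for $k=0$ at $y=z=1$ gives $m\mathcal Df+2Nf=0$, that is, $\mathcal Df=-2\kappa f$. Dividing by $y-z$ in (13) for $k=0$, and then for $k=1$, gives
$$T_1=f\kappa\sum_{i+j=m-2}(i-j)\,y^iz^j,\qquad T_2=f\sum_{i+j=m-3}\tau(i+1,j+1)\,y^iz^j,$$
where $\tau(i,j)=\kappa^2(i^2+j^2-1)-\kappa\,ij$. In particular,
$$T_2(1,1)=f\,\frac{m(m-2)\kappa}{6}\big((4m-10)\kappa-m+1\big),$$
$$T_2(1,0)=T_2(0,1)=f\,(m-2)\kappa\,\big((m-2)\kappa-1\big).$$
Finally, evaluate (13) for $k=2$ at $y=z=1$:
$$0=-(2\kappa+2)\,T_2(1,1)+2m\kappa\,T_2(1,0)=2f\binom m3\,\kappa\,(2\kappa-1)(\kappa-1).$$
Hence $\kappa\in\{0,\frac12,1\}$. ∎

## 5. Theorem C: sufficiency

We realise (4) as a limit of diagonal systems. For the stated weights, we show that each block's contribution to the curvature is still given by a kernel in the limit.

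### 5.1 The deformation

For small real $\delta$ put $p_\alpha(z)=\prod_{a=0}^{m_\alpha-1}(z-a\delta)$. View $\mathcal A_\alpha$ as the polynomials of degree less than $m_\alpha$, multiplied modulo $p_\alpha$. Label the roots of $p_\alpha$ as $z_k$, $k\in\alpha$, and set
$$u^k=u_\alpha(z_k),\qquad\kappa_k=\kappa_\alpha,\qquad a_0=\sum_k\kappa_ku^k.$$
Let $u$ range over a small box $U$ around $o$. At $\delta=0$, the system $u_t=(u-a_0)u_x$ is (4). For $\delta\ne0$ it is diagonal in the coordinates $u^k$, with $a_{ij}=\kappa_j/(u^i-u^j)$.

Choose disjoint closed discs $\Delta_\alpha\subset\mathbb C$ centred at $q_\alpha(o)$. Shrink $U$ and $\delta$ so that the $u^k$ stay near the centres. Put
$$\chi_\alpha(\lambda)=\prod_{k\in\alpha}(\lambda-u^k),\qquad D_\alpha(\lambda)=\prod_{j\notin\alpha}\big(\pm(\lambda-u^j)\big)^{\kappa_j}.$$
The signs make each base positive on $\Delta_\alpha\cap\mathbb R$, so $D_\alpha$ is holomorphic on $\Delta_\alpha$. Define
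$$W_\alpha(u,\lambda)=\chi_\alpha(\lambda)^{\kappa_\alpha}D_\alpha(\lambda)\,(\lambda-u)^{-1}\in\mathcal A\otimes\mathbb C .$$
For $\delta\ne0$ and fixed $\lambda$, every branch of $W_\alpha$ is a symmetry: both sides of the first equation in (3) equal $-\kappa_jW_\alpha^i/(\lambda-u^j)$.

For real $\sigma$ near $q_\alpha(o)$ we also use the symmetry
$$Y_\alpha(u,\sigma)=\frac1{2\pi i}\oint_{\partial\Delta_\alpha}(\lambda-\sigma)^{-m_\alpha(\kappa_\alpha+1)}\,W_\alpha(u,\lambda)\,d\lambda .$$
Here we take principal branches of $((\lambda-u^k)/(\lambda-\sigma))^{\kappa_\alpha}$. The function $Y_\alpha$ is real and analytic in $(u,\sigma,\delta)$, including at $\delta=0$.

For $\delta\ne0$ take the Tsarev metric
$$G^k=p_\alpha'(z_k)\,D_\alpha(u^k)^2\prod_{j\in\alpha\setminus\{k\}}\Big(\frac{u^k-u^j}{z_k-z_j}\Big)^{2\kappa_\alpha}\qquad(k\in\alpha).$$
By the residue theorem on a small fixed circle around $z=0$,
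$$g(X,Y)=\sum_\alpha\frac1{2\pi i}\oint\frac{X_\alpha(z)Y_\alpha(z)}{p_\alpha(z)B_\alpha(z)}\,dz,$$
where $B_\alpha=D_\alpha(u_\alpha)^2$ if $m_\alpha=1$, and otherwise
$$B_\alpha(z)=D_\alpha(u_\alpha(z))^2\,u_\alpha'(z)^{-2\kappa_\alpha}\prod_{j\in\alpha}\Big(\frac{u_\alpha(z)-u^j}{z-z_j}\Big)^{2\kappa_\alpha}.$$
The function $B_\alpha$ is holomorphic and nonzero near $z=0$. So $g$ extends analytically to $\delta=0$, and is nondegenerate there.

All multiplication operators are self-adjoint and commute. At $\delta=0$, let $\mathcal S$ be the space of maps $w:U\to\mathcal A$ whose multiplication operator is Codazzi. By continuity, a smooth family that is a symmetry for $\delta\ne0$ lies in $\mathcal S$ at $\delta=0$. This applies to $u-a_0$ and to $Y_\alpha(\cdot,\sigma)$.

For a symmetric tensor $\Phi=\sum a\otimes a'$ in $\mathcal A\otimes\mathcal A$, put $\langle\Phi\rangle(X,Y)=\sum aX\wedge a'Y$. For $\delta\neq0$ this means $\langle\Phi\rangle(\partial_i,\partial_j)=\Phi^{ij}\,\partial_i\wedge\partial_j$. By (5),
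$$R=-\sum_\alpha R_\alpha,\qquad R_\alpha(\partial_i,\partial_j)=\sum_{k\in\alpha}c_k^{ij}\,\partial_i\wedge\partial_j\qquad(\delta\ne0).$$
It suffices to find, for each block, an $\mathcal S$-kernel $\Phi_\alpha$ with
$$\lim_{\delta\to0}R_\alpha=\langle\Phi_\alpha(u,u)\rangle. \tag{14}$$
Indeed, Lemma 2 applied to $-\sum_\alpha\Phi_\alpha$ then gives a Ferapontov structure, and Lemma 1(b) shows that (4) is Hamiltonian.

### 5.2 The five kinds of block

Fix $\alpha$, and drop this index from $\kappa,p,\chi,D,W,Y$.

**Weight $0$.** Here $a_{jk}=0$ for $k\in\alpha$, so $R_\alpha=0$. Take $\Phi_\alpha=0$.

**Size $1$.** Let $\alpha=\{k\}$, $\theta_k=D(u^k)$ and $\varphi_k=1$. For $j\ne k$, the residue theorem gives $-\kappa Y^j(u,u^k)=a_{jk}\theta_k$. So $A_k=-\kappa Y$ is a Riemann function. The kernel (10) is analytic at $\delta=0$, and Proposition 4 gives (14).

**Weight $1$.** Now $W$ is holomorphic on $\Delta_\alpha$ and analytic in $(u,\delta)$, since $\chi(\lambda)(\lambda-u_\alpha)^{-1}$ is a polynomial. For $k\in\alpha$ put $\theta_k=\chi'(u^k)D(u^k)$. Then
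$$\varphi_k=1/p'(z_k),\qquad W(u,u^k)=\theta_ke_k,$$
and $A(u,\sigma)=-\partial_\sigma W(u,\sigma)$ satisfies (7) for every $k\in\alpha$.

Formula (10) therefore reads $\Phi_k=F(u^k,\tilde u^k)/p'(z_k)$. The function $F(s,\tilde s)$ is holomorphic on $\Delta_\alpha^2$, independent of $k$, and analytic in the parameters $(u,\tilde u,\delta)$. Hence
$$\Phi_\alpha=\sum_{k\in\alpha}\Phi_k=\frac1{2\pi i}\oint\frac{F(u_\alpha(z),\tilde u_\alpha(z))}{p(z)}\,dz$$
is analytic at $\delta=0$, and (14) follows from Proposition 4.

**Weight $\frac12$.** We use a residue formula of the type used for Benney reductions (see [GLR]):
$$\Phi_\alpha(u,\tilde u)=\frac1{2\pi i}\oint_{\partial\Delta_\alpha}\partial_\lambda W(u,\lambda)\otimes\partial_\lambda W(\tilde u,\lambda)\,d\lambda .$$
The two branches are chosen to agree at $\tilde u=u$. The product is then single-valued on the contour, and $\Phi_\alpha$ is real, symmetric and analytic at $\delta=0$. Its columns are symmetries.

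Let $\delta\ne0$ and $\tilde u=u$. The integrand is meromorphic in $\Delta_\alpha$, with poles at the $u^k$. Near $u^k$ write $\chi^{1/2}D=(\lambda-u^k)^{1/2}E(\lambda)$. At $\lambda=u^k$ we have $E^2=G^k$ and $2EE'=\partial_kG^k$.

For $i,j\ne k$, the residues at $u^k$ of the $(i,j)$ and $(k,j)$ entries are, respectively,
$$\frac{E^2}{4(u^k-u^i)(u^k-u^j)},\qquad \frac{3E^2}{4(u^k-u^j)^2}-\frac{EE'}{2(u^k-u^j)} .$$
By (6) these are $c_k^{ij}$ and $c_k^{kj}$. This proves (14).

**Size $2$.** Let $\alpha=\{1,2\}$ and $u_\alpha=q+bz$. Let $\mathcal A'$ be the sum of the other blocks, and let $\psi(\lambda)$ be the $\mathcal A'$-component of $(u-\lambda)^{-1}$. Put $F=D^2$, so that $G^k=p'(z_k)\,b^{2\kappa}F(u^k)$. By (6), $c_1+c_2$ has the following components.

- In $\mathcal A'\otimes\mathcal A'$ it is given by $\kappa^2\sum_{k=1,2}G^k\,\psi(u^k)\otimes\psi(u^k)$, which tends to $0$.

- Its $(1,2)$ entry is
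$$\kappa\,b^{2\kappa-1}\Big(\frac{F(u^1)-F(u^2)}{u^1-u^2}-\frac{F'(u^1)+F'(u^2)}2\Big).$$
We represent it by this scalar times $1\otimes1\in\mathcal A_\alpha\otimes\mathcal A_\alpha$, which also tends to $0$.

- In $\mathcal A_\alpha\otimes\mathcal A'$, its $k$-th row is
$$p'(z_k)\,b^{2\kappa}\Big(\kappa(1+\kappa)(F\psi')(u^k)+\frac\kappa2(F'\psi)(u^k)+\kappa^2\,\frac{(F\psi)(u^1)-(F\psi)(u^2)}{u^1-u^2}\Big).$$
Since $p'(z)\to2z$, and $z^2=0$ in the limit, this component tends to
$$2\kappa(1+2\kappa)\,Z\otimes(D\psi)'(q),\qquad Z=b^{2\kappa}D(q)\,z\in\mathcal A_\alpha. \tag{15}$$

We claim that $f(q)Z\in\mathcal S$ for every smooth function $f$. First let $\kappa>2$, and consider
$$|\delta|^{1-2\kappa}\int f(\lambda)\,|\chi(\lambda)|^\kappa D(\lambda)(\lambda-u)^{-1}\,d\lambda,$$
taken over the real segment between $u^1$ and $u^2$. It is a symmetry, since the integrand is a symmetry and vanishes at the endpoints. Substituting $\lambda=u^1+t(u^2-u^1)$ turns it into
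$$-b^{2\kappa-1}\int_0^1(t(1-t))^{\kappa-1}\,\big[f(\lambda)D(\lambda)\chi(\lambda)(\lambda-u)^{-1}\big]\,dt .$$
The bracket is smooth in $(u,\delta,t)$ and equals $f(q)D(q)\,bz$ at $\delta=0$. This proves the claim for $\kappa>2$. The Codazzi equation for $f(q)Z$ is analytic in $\kappa$, so the claim holds for all real $\kappa$.

Consequently, at $\delta=0$,
$$\Phi_\alpha(u,\tilde u)=-2\kappa(1+2\kappa)\big(Z(u)\otimes Y(\tilde u,q)+Y(u,\tilde q)\otimes Z(\tilde u)\big)$$
is an $\mathcal S$-kernel.

The $\mathcal A'$-component of $Y(u,q)$ is $-(D\psi)'(q)$. So the mixed component of $\Phi_\alpha(u,u)$ is (15), and its component in $\mathcal A'\otimes\mathcal A'$ is zero. The remaining component has the form $z\otimes a+a\otimes z$ with $a\in\mathcal A_\alpha$. It contributes nothing to (14), because
$$\langle z\otimes a+a\otimes z\rangle(1,z)=z\wedge az+a\wedge z^2=0 .$$

This proves (14) in all five cases, and completes the proof of Theorem C. ∎
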